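\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\avg}{avg}

\title{Worst-Case Optimal Redistribution beyond Groves Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ agents with unit demand share $m<n$ identical units, and that money which a mechanism collects and does not return is lost. Among efficient mechanisms that are strategy-proof, individually rational and non-deficit, the smallest worst-case loss of welfare is known exactly. It does not vanish when $m/n$ stays above $1/2$. Giving up efficiency helps: a deterministic anonymous mechanism of de Clippel et al.\ withholds units and keeps at least $80\%$ of the optimal welfare in the limit. We ask for the best guarantee over \emph{all} deterministic anonymous mechanisms with the three properties above.

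We show that the best guarantee valid for every $m$ is $1-(2+o(1))/n$, and that it never requires withholding more than one unit. More precisely, there are three regimes, separated by the points $m\approx n/2\pm\frac12\sqrt{n\ln n}$. In the first, the best Groves mechanism is asymptotically optimal among all deterministic anonymous mechanisms. In the second, the optimal loss is asymptotic to $2/n$. In the third, it is asymptotic to $(n-m)/(nm)$. At the two transitions our bounds differ by a factor of at most $2+o(1)$. When $m/n$ tends to a limit strictly between $1/2$ and $1$, randomization and unequal treatment of the agents can reduce the loss only by a constant factor.
\end{abstract}

\section{Introduction}

A group that owns some identical resources, such as parking spaces or time slots, can use payments to find out which members value them most. If there is no seller, these payments benefit nobody unless they are returned to the group. Returning all of them is incompatible with efficiency and strategy-proofness, so some welfare must be lost. The usual prior-free measure of a mechanism is its \emph{loss}: the largest fraction of the optimal welfare that fails to reach the agents, over all profiles of values.

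For efficient mechanisms this problem was solved by \citet{GC09} and \citet{Moulin09}. With $n$ agents and $m$ units, their solution has exponentially small loss when $m/n$ stays below $1/2$. When $m/n$ tends to $\rho>1/2$, however, its loss tends to $2-1/\rho$. Hence efficiency is very costly when most agents can be served. \citet{dC14} showed that a deterministic anonymous mechanism can do much better by withholding units. Their asymptotic guarantee is $80\%$ of the optimal welfare. To our knowledge, it has remained unknown what the best deterministic anonymous mechanism achieves, and even whether its loss vanishes for every $\rho$.

We answer both questions, with no restriction on the form of the allocation rule or of the payments. Table~\ref{tab} summarizes the answer. A simple mechanism already has loss at most $1/m$, and it is asymptotically optimal when $m$ is near $n/2$. For larger $m$ we improve on it by the factor $(n-m)/n$, using prices that are built by an induction on tied bids. Matching lower bounds come from profiles with at most three distinct values. The results are asymptotically exact except at two transitions, where we determine the optimal loss only within a factor of $2+o(1)$.

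\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
Number of units & Efficient mechanisms (known) & Deterministic anonymous mechanisms\\
\hline
$m/n\to\rho<1/2$ & $\binom{n-1}{m}2^{1-n}$ & $\binom{n-1}{m}2^{1-n}$\\
\hline
$m=\lfloor n/2\rfloor$ & $\sqrt{8/(\pi n)}$ & $2/n$\\
\hline
$m/n\to\rho>1/2$ & $2-1/\rho$ & $(n-m)/(nm)$\\
\hline
\end{tabular}
\caption{The optimal loss, up to a factor $1+o(1)$. The full statement is Theorem~\ref{thm:main}.}
\label{tab}
\end{table}

\subsection{Structure of the paper}

Section~\ref{sec:prelim} defines the model and describes mechanisms by thresholds and rebates. In Section~\ref{sec:lower} we prove two lower bounds on the loss. We then turn to constructions. Section~\ref{sec:simple} gives the mechanism with loss at most $1/m$, and Section~\ref{sec:iter} gives an iterative technique that does better when $m>n/2$. In Section~\ref{sec:main} we combine these bounds to determine the optimal loss. Section~\ref{sec:random} treats mechanisms that may be randomized or non-anonymous.

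\subsection{Related work}

In our setting, the efficient strategy-proof mechanisms are the Groves mechanisms \citep{Groves73,Holmstrom79}. Each of them charges the VCG payments and then gives every agent a rebate that depends only on the other bids. Rebates proportional to one order statistic of the other bids go back to \citet{Bailey97}, \citet{Porter04} and \citet{Cavallo06}. The worst-case optimal rebates are due to \citet{GC09} and \citet{Moulin09}. Their analysis, which rests on alternating binomial sums over two-valued profiles, is the model for Section~\ref{sec:lower}. The new step there is to control the thresholds of a mechanism that need not be efficient.

\citet{GC10} introduced linear rebates that balance the budget whenever two specified consecutive bids are tied. \citet{GMAC13} proved, by an induction on the number of tied bids, that this property makes those mechanisms undominated among non-deficit Groves mechanisms. They also studied the repeated redistribution of a remaining surplus. In Section~\ref{sec:iter} we use balance on ties and repeated correction to construct nonlinear mechanisms outside the Groves family. A different scheme of repeated correction, followed by a small charge that covers the remaining deficit, was recently used for public projects by \citet{Guo26}.

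Inefficient allocation as a way to increase welfare was studied by \citet{GC14}, who consider burning units, partitioning the agents, and randomized allocation. One randomized mechanism is classical: exclude a random agent and give him the VCG revenue from the others \citep{GL79,Faltings05}. It loses at most a $1/n$ fraction of the welfare in expectation. For a single unit, \citet{LMS17} obtain a budget-balanced randomized mechanism with exponentially small loss. Among deterministic mechanisms, \citet{Sprumont13} characterized the Pareto optimal anonymous envy-free ones for a single unit. These use a reserve price and pay the losers according to the excess of the winning bid over it.

The work closest to ours is that of \citet{dC14}. The idea of withholding a unit by means of a reserve price computed from the other bids is theirs. They optimize within a restricted family of allocation rules. Besides the $80\%$ guarantee, they show that the loss can be made to vanish in the extreme case $m=n-1$.

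\section{Preliminaries}\label{sec:prelim}

We first fix the model and then recall the benchmark set by efficient mechanisms.

\subsection{Mechanisms and their loss}

There are $n$ agents and $m$ identical units, where $1\le m<n$. Agent $i$ has value $v_i\in[0,\infty)$ for one unit and no use for a second. We write $v_{-i}$ for the values of the others, $[w]_j$ for the $j$th highest entry of a vector $w$, and $a^+=\max\{a,0\}$. The optimal welfare is $\OPT(v)=[v]_1+\dots+[v]_m$.

A deterministic mechanism maps each profile of bids to a set of at most $m$ \emph{winners} and a payment $t_i$, possibly negative, for each agent. The utility of agent $i$ is $v_i-t_i$ if he wins and $-t_i$ otherwise. We denote it by $u_i(v)$ when all agents bid their values. The mechanism is
\begin{itemize}
\item \emph{strategy-proof} if no agent ever gains by bidding something other than his value,
\item \emph{individually rational} if $u_i(v)\ge0$ for all $i$ and $v$,
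\item \emph{non-deficit} if the payments have a nonnegative sum at every profile,
\item \emph{anonymous} if permuting the values permutes the utilities in the same way.
\end{itemize}
Anonymity is stated in terms of utilities so that ties can be broken. We call a deterministic mechanism with these four properties \emph{admissible}.

\begin{definition}
The \emph{shortfall} of a mechanism at $v$ is $D(v)=\OPT(v)-\sum_i u_i(v)$. Its \emph{loss} is the supremum of $D(v)/\OPT(v)$ over $v\ne0$. We write $L^*=L^*(n,m)$ for the infimum of the loss over all admissible mechanisms.
\end{definition}

The shortfall equals the value forgone by the allocation plus the sum of the payments. In a non-deficit mechanism both parts are nonnegative.

\subsection{Thresholds and rebates}

The following description is standard.

\begin{lemma}\label{lem:threshold}\leavevmode
\begin{enumerate}
\item[(i)] Every admissible mechanism has a symmetric \emph{threshold} function $\tau$ with values in $[0,\infty]$ and a symmetric \emph{rebate} function $r\ge0$ such that agent $i$ wins if $v_i>\tau(v_{-i})$, loses if $v_i<\tau(v_{-i})$, and has utility
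\begin{equation}\label{eq:utility}
u_i(v)=(v_i-\tau(v_{-i}))^++r(v_{-i}).
\end{equation}
\item[(ii)] Let $\tau$ and $r$ be symmetric real functions with $\tau(w)\ge[w]_m$ and $r(w)\ge0$. Rank the agents by their bids, breaking ties by index. Let agent $i$ win if he is among the first $m$ and $v_i\ge\tau(v_{-i})$. Charge each winner his threshold and give each agent his rebate. If this mechanism is non-deficit, then it is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $v_{-i}$. By strategy-proofness, all winning bids lead to one payment and all losing bids to another. If both kinds of bid exist, let $\tau$ be the first payment minus the second. It is nonnegative, since some nonnegative value weakly prefers losing. If every bid wins put $\tau=0$, and if none does put $\tau=\infty$. Let $r$ be the utility at value $0$. This gives (\ref{eq:utility}) and the stated allocation. The utility, as a function of $v_i$, determines $\tau$ and $r$. So by anonymity they are symmetric and the same for all agents.

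(ii) A bid above $\tau(v_{-i})\ge[v_{-i}]_m$ is among the first $m$, and hence wins. So every agent gets the better of two options that do not depend on his bid, and (\ref{eq:utility}) holds. The required properties follow.
\end{proof}

\subsection{The Groves benchmark}

Two quantities appear throughout:
\[
\lambda=\frac{\binom{n-1}{m}}{2^{n-1}},\qquad
G=\frac{\binom{n-1}{m}}{\sum_{j=m}^{n-1}\binom{n-1}{j}}.
\]

\begin{theorem}[\citealp{GC09,Moulin09}]\label{thm:groves}
Among admissible mechanisms that always give the units to $m$ highest bidders, the minimum loss is $G$. In particular, $L^*\le G$.
\end{theorem}

\section{Lower bounds}\label{sec:lower}

The first bound describes the choice between burning money and withholding a valuable unit. The second measures the additional cost of individual rationality.

\begin{theorem}\label{thm:lb1}
For all $n$ and $m$, we have $L^*\ge\lambda/(1+m\lambda)$.
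\end{theorem}

\begin{theorem}\label{thm:lb2}
For all $n$ and $m$, we have $L^*\ge\left(\dfrac{nm}{n-m}+\dfrac1G\right)^{-1}$.
\end{theorem}

Both proofs use the following identity. Here and below, terms with a zero coefficient are omitted.

\begin{lemma}\label{lem:telescope}
For any numbers $a_0,\dots,a_{n-1}$ and any $0\le h\le n$,
\[
\sum_{k=h}^n(-1)^{k-h}\binom nk\bigl(ka_{k-1}+(n-k)a_k\bigr)=n\binom{n-1}{h-1}a_{h-1},
\]
where the right side is $0$ for $h=0$. In particular, $\sum_{k=h}^n(-1)^{k-h}\binom nk=\binom{n-1}{h-1}$.
\end{lemma}

\begin{proof}
The sum telescopes, since $k\binom nk=n\binom{n-1}{k-1}$ and $(n-k)\binom nk=n\binom{n-1}{k}$. For the last claim take every $a_k=1/n$.
\end{proof}

Fix an admissible mechanism with loss $L$ and a number $y\in[0,1)$. Let $v^k$ be a profile of $n$ values and $w^k$ a vector of $n-1$ values, each having $k$ entries equal to $1$ and the rest equal to $y$. At $v^k$, an agent with value $1$ faces $w^{k-1}$ and an agent with value $y$ faces $w^k$. Put $\tau_k=\tau(w^k)$ and $D_k=D(v^k)$. We have
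\begin{equation}\label{eq:basic}
0\le D_k\le mL\quad\text{for all }k,\qquad\qquad \tau_k\ge1\quad\text{for }k\ge m.
\end{equation}
The first claim holds because $\OPT(v^k)\le m$. If the second failed, then $k+1>m$ agents would win at $v^{k+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:lb1}]
Suppose that $L<\lambda/(1+m\lambda)$, and take $y=m\lambda/(1+m\lambda)$. Then
\[
L<y/m=(1-y)\lambda .
\]
We claim that $\tau_k\le y$ for $k<m$. Otherwise every agent with value $y$ loses at $v^k$. This gives $D_k\ge(m-k)y\ge y>mL$, contrary to (\ref{eq:basic}).

Let $a_k$ be the utility of an agent with value $y$ who faces $w^k$. By the claim and (\ref{eq:basic}), an agent with value $1$ who faces $w^k$ has utility $a_k+1-y$ if $k<m$, and $a_k$ if $k\ge m$. Since $\OPT(v^k)=my+(1-y)\min\{k,m\}$, we obtain
\[
D_k=my+(1-y)m\cdot\mathbf 1[k>m]-\bigl(ka_{k-1}+(n-k)a_k\bigr).
\]
Lemma~\ref{lem:telescope}, applied with $h=0$ and with $h=m+1$, yields
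\[
\sum_{k=0}^n(-1)^{k-m-1}\binom nkD_k=(1-y)m\binom{n-1}{m}.
\]
The positive coefficients on the left sum to $2^{n-1}$. By (\ref{eq:basic}), the left side is therefore at most $mL\,2^{n-1}$. Hence $L\ge(1-y)\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb2}]
Take $y=0$ and put $r_k=r(w^k)$. For $k>m$, (\ref{eq:basic}) gives $D_k=m-kr_{k-1}-(n-k)r_k$. By Lemma~\ref{lem:telescope},
\[
\sum_{k=m+1}^n(-1)^{k-m-1}\binom nkD_k=\binom{n-1}{m}(m-nr_m).
\]
By Pascal's rule, the positive coefficients on the left sum to $\sum_{j\ge m}\binom{n-1}{j}$. Hence $m-nr_m\le mL/G$, that is,
\begin{equation}\label{eq:rm}
r_m\ge\frac mn\left(1-\frac LG\right).
\end{equation}
Put $\theta=\min\{\tau_{m-1},1\}$. The total utility at $v^m$ is $m(1-\theta+r_{m-1})+(n-m)r_m$, and it is at most $m$. Since $r_{m-1}\ge0$, it follows that $\theta\ge(n-m)r_m/m$.

On the other hand, an agent with value $x\in(0,\theta)$ who faces $w^{m-1}$ loses. At that profile the shortfall is at least $x$ and the optimal welfare is at most $m$. So $\theta\le mL$. Together with (\ref{eq:rm}), these inequalities give $mL\ge\frac{n-m}{n}(1-L/G)$, which rearranges to the stated bound.
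\end{proof}

\section{Withholding a single unit}\label{sec:simple}

The VCG mechanism charges the winners the highest losing bid. We instead place the price between the highest losing bid and the lowest winning bid. With the right weights, the payments of the first $m-1$ agents can be returned exactly.

\begin{theorem}\label{thm:simple}
Let $m\ge2$. The mechanism of Lemma~\ref{lem:threshold}(ii) with
\[
\tau(w)=\frac mn[w]_m+\frac{n-m}{n}[w]_{m-1},\qquad r(w)=\frac{m-1}{n}[w]_m
\]
is admissible, withholds at most one unit, and has loss at most $1/m$.
\end{theorem}

\begin{proof}
Clearly $\tau(w)\ge[w]_m$ and $r\ge0$. Number the agents so that $v_1\ge\dots\ge v_n$. Each of the first $m-1$ agents has threshold
\[
p=\frac mn\,v_{m+1}+\frac{n-m}{n}\,v_m\le v_m,
\]
so he wins and is charged $p$. The first $m$ agents receive the rebate $\frac{m-1}{n}v_{m+1}$, and the other $n-m$ receive $\frac{m-1}{n}v_m$. The rebates therefore sum to $(m-1)p$, which is exactly what the first $m-1$ agents are charged.

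If agent $m$ wins, the sum of all payments is his threshold, which lies in $[0,v_m]$. If he loses, the payments sum to zero and the value $v_m$ is forgone. In both cases there is no deficit and $D(v)\le v_m\le\OPT(v)/m$.
\end{proof}

\begin{example}
Let $n=5$ and $m=3$. The best efficient mechanism has loss $G=4/5$, while the above mechanism has loss at most $1/3$. At the profile $(10,10,10,0,0)$, the three winners pay $4$ each and the two losers receive $4$ each. At $(10,10,3,0,0)$, the third agent faces the threshold $4$, so his unit is withheld. The two winners pay $6/5$ each, and the last two agents receive $6/5$ each.
\end{example}

\section{An iterative technique for more than $n/2$ units}\label{sec:iter}

The previous mechanism may waste the whole value of the $m$th highest bidder. We now arrange that his unit is withheld only if its value is at most about $(n-m)/n$ times the average winning value. When he wins, we return all but that amount of his payment.

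The construction has two parameters, odd integers $I$ and $J$ with
\begin{equation}\label{eq:param}
1\le I\le J,\qquad 2J\le2m-n,\qquad 3J\le m .
\end{equation}
Let $S=\{I,I+2,\dots,J\}$ and $K=|S|$, and put
\[
\kappa=\frac{n-m}{n-1},\qquad
\eps=\frac{J}{m-J}\le\frac12,\qquad
\gamma=\prod_{j=1}^{I}\frac{n-m+j-1}{m-j}=\frac{\binom{n-2}{m-1}}{\binom{n-2}{m-1-I}} .
\]

\begin{theorem}\label{thm:iter}
Under (\ref{eq:param}), there is an admissible mechanism that withholds at most one unit and has loss at most
\[
\kappa\left(\frac1{m-2J}+\frac\gamma K+\frac{n(2\eps+\gamma)}{(m-1)(m-J-1)}\right).
\]
\end{theorem}

The first term will be the dominant one. We construct the prices first and the mechanism afterwards.

\subsection{Prices that balance the budget on ties}

Consider an agent for whom the $m$th highest other bid is $x$. We will let him pay a net price $p$ if he wins, and receive
\[
R(x,p)=\max\{x-p,\ \eps x\}
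\]
if he loses. His threshold is then $p+R(x,p)=\max\{x,\ p+\eps x\}$. It equals the efficient threshold $x$ unless $x$ is small compared with $p$. The floor $\eps x$ serves to keep the prices below nonnegative.

In this section all tuples are nonnegative and sorted in \emph{increasing} order. The $j$th price function $\varphi_j$ will be applied to the lowest $j$ among the $m-1$ highest other bids. For $x=(x_1,\dots,x_{j+1})$, let $x_{-i}$ be $x$ without its $i$th entry. Define $\varphi_1(x_1)=\kappa x_1$ and, for $1\le j<J$,
\begin{equation}\label{eq:rec}
\varphi_{j+1}(x)=\frac1{m-j}\Bigl((n-m)R\bigl(x_1,\varphi_j(x_{-1})\bigr)-\sum_{i=2}^j\varphi_j(x_{-i})\Bigr).
\end{equation}
For $1\le j\le J$, define
\begin{equation}\label{eq:E}
E_j(x)=(m-j)\varphi_j(x_1,\dots,x_j)+\sum_{i=2}^j\varphi_j(x_{-i})-(n-m)R\bigl(x_1,\varphi_j(x_{-1})\bigr).
\end{equation}
When $x_1\le\dots\le x_m$ are the $m$ highest bids, $E_j(x_1,\dots,x_{j+1})$ is what the $m-1$ highest bidders pay under $\varphi_j$, minus what the $n-m$ lowest bidders receive. Comparing the two definitions gives
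\begin{equation}\label{eq:correction}
\varphi_{j+1}(x)=\varphi_j(x_1,\dots,x_j)-\frac{E_j(x)}{m-j}\qquad(1\le j<J).
\end{equation}
So each step corrects the price by an equal share of the current surplus.

\begin{lemma}\label{lem:range}
For $1\le j\le J$, we have $0\le\varphi_j(x_1,\dots,x_j)\le(1-\eps)x_1$.
\end{lemma}

\begin{proof}
Put $\beta=(n-m)/(m-J)$. By (\ref{eq:param}), $n-m\le m-2J$, so $\beta\le1-\eps$. We prove by induction that $0\le\varphi_j\le\beta x_1$. For $j=1$ this holds because $\kappa\le\beta$.

Assume it for some $j<J$. Then the value of $R$ in (\ref{eq:rec}) lies in $[\eps x_1,x_1]$. Each $x_{-i}$ with $i\ge2$ starts with $x_1$, so each term of the sum lies in $[0,\beta x_1]$. Hence $\varphi_{j+1}(x)\le(n-m)x_1/(m-j)\le\beta x_1$. Also, since $(n-m)\eps=J\beta$,
\[
(m-j)\varphi_{j+1}(x)\ge(n-m)\eps x_1-(j-1)\beta x_1=(J-j+1)\beta x_1\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ties}
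For $1\le j\le J$, we have $E_j(x)=0$ whenever $x_{j+1}=x_j$.
\end{lemma}

\begin{proof}
We use induction on $j$.

\smallskip\noindent\emph{Base case.} By Lemma~\ref{lem:range}, $\kappa\le1-\eps$, so $R(x_1,\kappa x_1)=(1-\kappa)x_1$. Thus
\[
E_1(x_1,x_1)=\bigl((m-1)\kappa-(n-m)(1-\kappa)\bigr)x_1=0 .
\]

\noindent\emph{Induction step.} Assume the claim for some $j<J$. By (\ref{eq:correction}), if the last two entries of a tuple are equal, then $\varphi_{j+1}$ of that tuple equals $\varphi_j$ of the tuple without its last entry.

Let $x=(x_1,\dots,x_{j+1})$ and $x'=(x_1,\dots,x_{j+1},x_{j+1})$. For $i\le j$, the tuple $x'_{-i}$ ends with two equal entries, so $\varphi_{j+1}(x'_{-i})=\varphi_j(x_{-i})$. Moreover, $x'_{-(j+1)}=x$. Substituting in (\ref{eq:E}) gives
\[
E_{j+1}(x')=(m-j)\varphi_{j+1}(x)+\sum_{i=2}^j\varphi_j(x_{-i})-(n-m)R\bigl(x_1,\varphi_j(x_{-1})\bigr),
\]
and this is zero by (\ref{eq:rec}).
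\end{proof}

Next we bound the surplus away from ties. Define
\[
c_1=\kappa,\qquad c_{j+1}=\frac{n-m+j-1}{m-j}\,c_j\quad(1\le j\le J).
\]
By (\ref{eq:param}), $c_1\ge c_2\ge\dots\ge c_{J+1}$. Note that $c_{I+1}=\kappa\gamma$.

\begin{lemma}\label{lem:slope}
For $1\le j\le J$, we have $0\le(-1)^{j-1}E_j(x)\le(m-j)\,c_{j+1}\,(x_{j+1}-x_j)$.
\end{lemma}

\begin{proof}
Say that a function has \emph{slope in $[0,c]$} if it is nondecreasing and $c$-Lipschitz in its last argument. Suppose that $(-1)^{j-1}\varphi_j$ has slope in $[0,c_j]$, as is the case for $j=1$.

The first term of (\ref{eq:E}) does not involve $x_{j+1}$. In all other occurrences of $\varphi_j$, the variable $x_{j+1}$ is the last argument. The function $p\mapsto-R(x_1,p)$ is nondecreasing and $1$-Lipschitz. Hence $(-1)^{j-1}E_j$ has slope in $[0,c]$, where
\[
c=(j-1)c_j+(n-m)c_j=(m-j)c_{j+1}.
\]
If $j<J$, then (\ref{eq:correction}) shows that $(-1)^j\varphi_{j+1}$ has slope in $[0,c_{j+1}]$. By induction, the statement about $E_j$ holds for all $j\le J$. The lemma now follows from Lemma~\ref{lem:ties}.
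\end{proof}

\begin{corollary}\label{cor:prices}
Let $z_1\le\dots\le z_J$ and $p_j=\varphi_j(z_1,\dots,z_j)$. For all $j,h\in S$,
\[
p_j\le\kappa z_J\qquad\text{and}\qquad|p_j-p_h|\le\kappa\gamma z_J .
\]
\end{corollary}

\begin{proof}
By (\ref{eq:correction}) and Lemma~\ref{lem:slope}, $|p_{j+1}-p_j|\le c_{j+1}(z_{j+1}-z_j)$ for $1\le j<J$. Sum these inequalities, using $p_1=\kappa z_1$, $c_{j+1}\le\kappa$ for all $j$, and $c_{j+1}\le\kappa\gamma$ for $j\ge I$.
\end{proof}

\subsection{The mechanism}

For odd $j$, the surplus $E_j$ is nonnegative and is controlled by the single gap $x_{j+1}-x_j$. Different indices involve different gaps, so we average over $j\in S$.

Given a vector $w$ of $n-1$ bids, let $z_0\le z_1\le\dots\le z_{m-1}$ be its $m$ highest entries, so that $z_0=[w]_m$. Put $p_j=\varphi_j(z_1,\dots,z_j)$ and $\sigma=\kappa(2\eps+\gamma)$. Writing $\avg$ for the average over $j\in S$, define
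\begin{align*}
\tau(w)&=\avg_j\ \max\{z_0,\ p_j+\eps z_0\}, &
r^0(w)&=\avg_j\ R(z_0,p_j),\\
f(w)&=\min\Bigl\{r^0(w),\ \frac{\sigma z_{J+1}}{m-1}\Bigr\}, &
r(w)&=r^0(w)-f(w).
\end{align*}
The entry $z_{J+1}$ exists because $m\ge3J\ge J+2$. We have $\tau(w)\ge[w]_m$ and $r\ge0$, so Lemma~\ref{lem:threshold}(ii) defines a mechanism. We call $f$ the \emph{fee}. Apart from the fee, a winner pays $\tau-r^0=\avg_jp_j$ and a loser receives $r^0$. The fees pay for the rebate of the $m$th highest bidder when his unit is withheld.

\begin{proof}[Proof of Theorem~\ref{thm:iter}]
Fix a profile and write $\OPT$ for its optimal welfare. Let $x_1\le\dots\le x_m$ be the bids of the first $m$ agents in the ranking, and let $x_0\le x_1$ be the next bid. We call the agent who bids $x_1$ \emph{marginal}, the $m-1$ agents ranked before him \emph{high}, and the other $n-m$ agents \emph{low}.

A high agent has $z_0=x_0$ and $z_1=x_1$. By Lemma~\ref{lem:range}, his threshold is at most $x_1$, so he wins. A low agent loses, and he has $(z_0,\dots,z_{m-1})=(x_1,\dots,x_m)$. Apart from fees, the payments of the high and low agents therefore sum to
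\[
E=\avg_j\ E_j(x_1,\dots,x_{j+1}).
\]
All $j\in S$ are odd and at least $I$. Since $\OPT=mx_1+\sum_{j=1}^{m-1}(m-j)(x_{j+1}-x_j)$, Lemma~\ref{lem:slope} gives
\begin{equation}\label{eq:Ebound}
0\le E\le\frac{\kappa\gamma}{K}\,\OPT .
\end{equation}
Let $F$ be the sum of the fees of all agents. Every agent has $z_{J+1}\le x_{J+2}\le\OPT/(m-J-1)$, so
\begin{equation}\label{eq:Fbound}
0\le F\le\frac{n\sigma}{(m-1)(m-J-1)}\,\OPT .
\end{equation}
It remains to account for the marginal agent. From now on $p_j$ and $r^0$ refer to him. He has $z_0=x_0$ and $z_J=x_{J+1}$, so $0\le p_j\le\kappa x_{J+1}$ for $j\in S$ by Lemma~\ref{lem:range} and Corollary~\ref{cor:prices}.

\smallskip\noindent\emph{Case 1: the marginal agent wins.} The allocation is efficient, and the payments sum to $E+F+\avg_jp_j\ge0$. Hence $D(v)\le E+F+\kappa x_{J+1}$.

\smallskip\noindent\emph{Case 2: the marginal agent loses.} His threshold exceeds $x_1$. As $x_0\le x_1$, some $h\in S$ satisfies $x_1<p_h+\eps x_0$. This has two consequences:
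\[
x_1<\frac{\kappa x_{J+1}}{1-\eps}\qquad\text{and}\qquad x_0-p_h<\eps x_0 .
\]
By Corollary~\ref{cor:prices} and $\eps\le1/2$, for every $j\in S$ we get
\[
R(x_0,p_j)\le\eps x_0+|p_j-p_h|\le\frac{\eps\kappa x_{J+1}}{1-\eps}+\kappa\gamma x_{J+1}\le\sigma x_{J+1}.
\]
Also $R(x_0,p_j)\le x_0$, because $p_j\ge0$. Thus $r^0\le\min\{x_0,\sigma x_{J+1}\}$.

Each high agent has $z_{J+1}\ge x_{J+1}$, and his rebate before the fee is at least $\eps x_0\ge x_0/(m-1)$. So his fee is at least $\min\{x_0,\sigma x_{J+1}\}/(m-1)$. There are $m-1$ high agents, so $F\ge r^0$. The payments therefore sum to $E+F-r^0\ge0$. The value $x_1$ is forgone, and hence $D(v)\le E+F+\kappa x_{J+1}/(1-\eps)$.

\smallskip
In both cases there is no deficit, so the mechanism is admissible. Finally, $x_{J+1}\le\OPT/(m-J)$ and $(1-\eps)(m-J)=m-2J$. In both cases, then,
\[
D(v)\le\frac{\kappa}{m-2J}\,\OPT+E+F,
\]
and the theorem follows from (\ref{eq:Ebound}) and (\ref{eq:Fbound}).
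\end{proof}

\section{The optimal loss}\label{sec:main}

We now compare the bounds. We write $a\sim b$ if $a/b\to1$.

\begin{theorem}\label{thm:main}
Let $n\to\infty$, and let $m=m(n)$ satisfy $1\le m<n$.
\begin{enumerate}
\item[(i)] If $m\le n/2$ and $m\lambda\to0$, then $L^*\sim G\sim\lambda$.
\item[(ii)] If $m\lambda\to\infty$, then $L^*\sim1/m\sim2/n$.
\item[(iii)] If $m\ge n/2$ and $m\lambda\to0$, then $L^*\sim(n-m)/(nm)$.
\item[(iv)] Suppose that $m\lambda\to b\in(0,\infty)$. Put $H=\min\{b,1\}/m$ if $m\le n/2$, and $H=1/m$ otherwise. Then $(\frac12-o(1))H\le L^*\le(1+o(1))H$.
\end{enumerate}
The upper bounds are achieved by mechanisms that withhold at most one unit.
\end{theorem}

Every sequence $m(n)$ has a subsequence that falls under one of these cases. To locate them, take $m=n/2+s\sqrt{n\ln n}+O(1)$ with $s$ fixed. Stirling's formula gives $m\lambda=n^{1/2-2s^2+o(1)}$. So (i), (ii) and (iii) apply when $s<-1/2$, $|s|<1/2$ and $s>1/2$, respectively.

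\begin{proof}
We use two standard estimates. First, $\binom Nk=\Theta(2^N/\sqrt N)$ when $|k-N/2|=O(\sqrt N)$. Hence, if $m\lambda$ is bounded, then $|m-n/2|/\sqrt n\to\infty$. Second, Hoeffding's inequality gives $\lambda\le\exp\bigl(-2(m-\frac{n-1}2)^2/(n-1)\bigr)$. Hence, if $m\lambda$ is bounded away from zero, then $m\sim n/2$.

Suppose that $m\lambda$ is bounded. If $m\le n/2$, then Chebyshev's inequality gives $\sum_{j\ge m}\binom{n-1}{j}\sim2^{n-1}$, so $G\sim\lambda$. If $m\ge n/2$, then comparison with a geometric series gives
\[
\frac1G\le\sum_{i\ge0}\left(\frac{n-1-m}{m+1}\right)^i=\frac{m+1}{2m-n+2}=o(m),
\]
so Theorem~\ref{thm:lb2} yields
\begin{equation}\label{eq:lbright}
L^*\ge(1-o(1))\,\frac{n-m}{nm}.
\end{equation}

Part (i) now follows from Theorems~\ref{thm:groves} and~\ref{thm:lb1}, and part (ii) from Theorems~\ref{thm:lb1} and~\ref{thm:simple}. In part (iv), the upper bound follows from Theorems~\ref{thm:groves} and~\ref{thm:simple}. For $m\le n/2$, the lower bound follows from Theorem~\ref{thm:lb1} and $b/(1+b)\ge\min\{b,1\}/2$. For $m>n/2$, it follows from (\ref{eq:lbright}) and $m\sim n/2$.

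In part (iii), the lower bound is (\ref{eq:lbright}). For the upper bound put $d=m-n/2$, so that $d/\sqrt n\to\infty$. Let $J$ be the largest odd integer not exceeding $\min\{d,n^{2/3}\}$, let $K=\lfloor\sqrt n\rfloor$, and let $I=J-2(K-1)$. For large $n$ these satisfy (\ref{eq:param}). Moreover, $J=o(m)$ and $\eps\to0$. We claim that $m\gamma/K\to0$.

\smallskip\noindent\emph{Case 1: $d\le n^{2/3}$.} Here $m-1-I=n/2+O(\sqrt n)$, so $\binom{n-2}{m-1-I}=\Theta(2^n/\sqrt n)$. Since $\binom{n-2}{m-1}\le\binom{n-1}{m}=2^{n-1}\lambda$, we get $\gamma=O(\lambda\sqrt n)$. Thus $m\gamma/K=O(m\lambda)\to0$.

\smallskip\noindent\emph{Case 2: $d>n^{2/3}$.} Here $I\ge n^{2/3}/2$ for large $n$. Every factor in the product defining $\gamma$ is at most $1$. For $j\le n^{2/3}/2$, the $j$th factor is
\[
1-\frac{2d-2j+1}{m-j}\le1-n^{-1/3}.
\]
Thus $\gamma\le\exp(1-n^{1/3}/2)$, and again $m\gamma/K\to0$.

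\smallskip
The claim also implies $\gamma\to0$. So the bound of Theorem~\ref{thm:iter} is $(1+o(1))\kappa/m$, which is asymptotic to $(n-m)/(nm)$.
\end{proof}

\begin{corollary}\label{cor:uniform}
As $n\to\infty$, we have $\max_{1\le m<n}L^*(n,m)\sim2/n$.
\end{corollary}

\begin{proof}
Part (ii) gives $L^*(n,\lfloor n/2\rfloor)\sim2/n$. For the upper bound it suffices to consider the four cases. In cases (ii) and (iv) we have $L^*\le1/m\sim2/n$. In case (iii) we have $L^*\le(1+o(1))/n$. In case (i) we have $L^*\sim\lambda=o(1/n)$, because $m\lambda\to0$ and $\lambda$ is exponentially small when $m\le n/4$.
\end{proof}

When $m/n\to\rho>1/2$, averaging is not needed. Taking $I=J=O(\log n)$ large enough gives $\gamma\le n^{-2}$, and the loss in Theorem~\ref{thm:iter} is then within a factor $1+O(\log n/n)$ of $L^*$. The recursion (\ref{eq:rec}) involves only subsets of $J$ bids for each agent, so this mechanism can be run with polynomially many arithmetic operations.

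\section{Randomized and non-anonymous mechanisms}\label{sec:random}

The lower bounds of Section~\ref{sec:lower} use both determinism and anonymity. For a fixed ratio $m/n>1/2$, the order $1/n$ of the loss depends on neither assumption. In this section a mechanism assigns winning probabilities with sum at most $m$. Utilities and payments are taken in expectation, and anonymity is not required.

\begin{theorem}\label{thm:random}
Let $\rho=m/n>1/2$. Every strategy-proof, individually rational and non-deficit randomized mechanism has loss at least $(1-\rho)^2(2\rho-1)^2/(4m)$.
\end{theorem}

\begin{proof}
Relabeling the agents uniformly at random preserves the three properties and does not increase the loss $L$. This averaging step is used for Groves mechanisms by \citet{Moulin86} and \citet{GMAC13}. So we may assume that the mechanism is symmetric. Put $\ell=mL$. We may also assume that $\ell\le1$, since otherwise the bound holds.

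Use the vectors $v^k$ and $w^k$ of Section~\ref{sec:lower} with $y=0$. Consider an agent who faces $w^k$. Let $q_k(x)$ be his winning probability at value $x$, and let $r_k\ge0$ be his utility at value $0$. By the payment identity of \citet{Myerson81}, his utility at value $1$ is $r_k+s_k$, where $s_k=\int_0^1q_k(x)\,dx$.

Let $0<x<1$. When he has value $x$, the value forgone by the allocation is at least $x(1-q_{m-1}(x))$ if he faces $w^{m-1}$. It is at least $(1-x)q_m(x)$ if he faces $w^m$. Both quantities are therefore at most $\ell$. Integrating, and using $\min\{1,a\}\le\sqrt a$, we obtain
\[
1-s_{m-1}\le A\qquad\text{and}\qquad s_m\le A,\qquad\text{where }A=2\sqrt\ell .
\]
At $v^m$ we have $m(r_{m-1}+s_{m-1})+(n-m)r_m\le m$, so $r_m\le mA/(n-m)$. If $m+2\le n$, then at $v^{m+2}$ there are $m+2$ agents with utility at least $r_{m+1}$, and no utility is negative. So $r_{m+1}\le1$. Finally, at $v^{m+1}$,
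\[
m-1\le m-\ell\le(m+1)(r_m+s_m)+(n-m-1)r_{m+1}\le\frac{n^2A}{n-m}+n-m-1 .
\]
Hence $A\ge(1-\rho)(2\rho-1)$, which is the claim.
\end{proof}

Thus, if $m/n\to\rho\in(1/2,1)$, the deterministic anonymous mechanisms of Sections~\ref{sec:simple} and~\ref{sec:iter} are optimal up to a constant factor among all randomized mechanisms.

\section{Conclusions and future work}

Efficiency forces a constant loss of welfare once the units can serve a fixed fraction, larger than one half, of the agents. We have seen that the option of withholding a single unit removes this obstacle, with no need for lotteries or unequal treatment. The optimal loss is then at most $(2+o(1))/n$ for every number of units, and we have found its leading term outside two transitions. When units are scarce, giving up efficiency does not improve the leading term achieved by Groves mechanisms.

We leave the following questions open.
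\begin{itemize}
\item In the transitions of Theorem~\ref{thm:main}(iv), our bounds differ by a factor of up to $2$. What is the exact constant? Is there a closed formula for $L^*(n,m)$ at finite $n$?
\item For randomized mechanisms and $\rho\in(1/2,1)$, Theorem~\ref{thm:random} gives the order of the optimal loss but not its leading constant.
\item Our constructions rely on a single ranking of the bids. Can a deterministic anonymous mechanism achieve vanishing loss, uniformly in the number of items, when the items are heterogeneous?
\end{itemize}

\end{document}
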